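\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand\thetheoremalph{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\ud}{\,{\rm d}}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{A short proof of Pesin's entropy formula for dominated splittings without mixed behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Cao showed that an attractor of a $C^1$ diffeomorphism carries a measure satisfying Pesin's entropy formula if it has a dominated splitting without mixed behavior. We give a short proof. Its geometric part is a one-step estimate on chords, obtained by compactness. The same estimate gives their case of Shub's entropy conjecture without Yomdin's theorem.
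\end{abstract}

\section{Introduction}

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$ of dimension $d$. Ruelle's inequality \cite{Rue78} states that every invariant probability measure $\mu$ satisfies
$${\rm h}_\mu(f)\le\int\sum\lambda_+\ud\mu,$$
where $\sum\lambda_+$ is the sum of the positive Lyapunov exponents, counted with multiplicity. When equality holds, $\mu$ is said to satisfy \emph{Pesin's entropy formula}. This paper is about the existence of such measures on attractors.

A non-empty compact invariant set $\Lambda$ is an \emph{attractor} if $\Lambda=\bigcap_{n\ge0}f^n(U)$ for an open set $U$ with $f(\overline U)\subset U$. A splitting $T_\Lambda M=E\oplus F$ into continuous invariant subbundles is \emph{dominated} if, for some $C>0$ and $\lambda\in(0,1)$,
$$\|Df^n_pv\|\le C\lambda^n\|Df^n_pw\|$$
for all $p\in\Lambda$, $n\ge0$ and unit vectors $v\in E(p)$, $w\in F(p)$. It has \emph{no mixed behavior} if no invariant measure on $\Lambda$ has a positive exponent along $E$ or a negative exponent along $F$. The main theorem of Yang and Cao \cite{YC} is the following.

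\begin{theoremalph}\label{Thm:formula}
Let $\Lambda$ be an attractor of a $C^1$ diffeomorphism, with a dominated splitting $T_\Lambda M=E\oplus F$ without mixed behavior. Then some invariant probability measure supported on $\Lambda$ satisfies Pesin's entropy formula.
\end{theoremalph}

We will see that any accumulation point of the averaged iterates of the normalized volume on $U$ is such a measure. Apart from the theorems of Oseledets and Ruelle, the proof uses only textbook facts on measure and entropy.

Shub's entropy conjecture \cite{Shu74} compares the topological entropy with the spectral radii of the maps $f_{*,k}$ induced on $H_k(M,\RR)$. The second theorem of \cite{YC} follows from the same volume estimate as Theorem~\ref{Thm:formula}.

\begin{theoremalph}\label{Thm:conjecture}
If a $C^1$ diffeomorphism $f$ has a dominated splitting without mixed behavior over all of $M$, then
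$$\max_{0\le k\le d}\log{\rm sp}(f_{*,k})\le{\rm h}_{top}(f).$$
\end{theoremalph}

The difficulty in Theorem~\ref{Thm:formula} is to find a measure with ${\rm h}_\mu(f)\ge\int\log|\det Df|_F|\ud\mu$. The closest earlier works are these.
\begin{itemize}
\item Yang and Cao \cite{YC} prove upper semicontinuity of the entropy, using plaque families, Pliss' lemma and local entropy. They combine it with a Borel--Cantelli argument on discs for Theorem~\ref{Thm:formula}, and with Yomdin's theorem \cite{Yom87} for Theorem~\ref{Thm:conjecture}.

\item Catsigeras, Cerminara and Enrich \cite{CCE15} prove the inequality for SRB-like measures of a global dominated splitting, and remark on the case of attractors. They use the graph transform estimates of Ma\~n\'e \cite{Man81}.

\item Crovisier, Yang and Zhang \cite[Theorem F]{CYZ20} prove it for the empirical limits of almost every point attracted to $\Lambda$, through a large deviation estimate on discs tangent to a cone field. Like \cite{CCE15}, they need no semicontinuity. This is the simplest earlier route to Theorem~\ref{Thm:formula} that we know.

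\item Yang and Zang \cite{YZ20} use such discs to prove, for $\Lambda=M$, the upper bound on the volume of Bowen balls that we need, and deduce lower bounds for ${\rm h}_{top}(f)$. Bounds of this kind go back to Bowen and Ruelle \cite{BoR75}.

\item Estimating the entropy of a limit of averaged volumes directly, by Misiurewicz's argument \cite{Mis76}, is a known scheme, and we borrow it. Versions appear in Parmenter and Pollicott \cite{PP22}, Burguet \cite{Bur24}, and Bai, Lin and Tian \cite{BLT26}.
\end{itemize}

That scheme removes semicontinuity and large deviations from the proof, and leaves the volume bound. Our contribution is a simpler proof of this bound. A proof by discs has three tasks: to build a cone field near $\Lambda$, invariant under an iterate; to show that the cones narrow, so that the Jacobian along a disc approaches the one along $F$; and to show that the part of an iterated disc that follows an orbit has bounded volume, which the direction of its tangent planes alone does not imply.

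We put the cone condition on the \emph{chords} of an arbitrary compact set, and we measure the set by its \emph{projection} to $F$. Then cones are needed only at points of $\Lambda$, they never have to narrow, and the last bound just says that a ball has a bounded projection. Cone conditions on chords are themselves familiar from the Lipschitz graph transform \cite{HPS77}, and slicing parallel to $F$ is as in \cite{Man81}. We do not recover the additional results of \cite{YC,CCE15,CYZ20} on semicontinuity and on individual orbits.

\section{Definitions and properties of entropies}

The statements above do not depend on the Riemannian metric. So we embed $M$ smoothly in some $\RR^\ell$ and use the induced metric, whose volume is denoted by $\Leb$. Distances are measured in $\RR^\ell$. Balls and Bowen balls are
$$B(x,\alpha)=\{y\in M:\|y-x\|\le\alpha\},\qquad B_n(x,\alpha)=\bigcap_{i=0}^{n-1}f^{-i}B(f^i(x),\alpha).$$
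If $r_n(\alpha)$ is the least number of sets $B_n(x,\alpha)$ that cover $M$, then ${\rm h}_{top}(f)=\sup_{\alpha>0}\limsup_n\frac1n\log r_n(\alpha)$.

For a finite Borel partition $\cB$, let $\cB(x)$ be the atom containing $x$, and let $\cB^n=\bigvee_{i=0}^{n-1}f^{-i}\cB$. For a probability measure $\nu$, put
$${\rm H}_\nu(\cB)=-\int\log\nu(\cB(x))\ud\nu(x),\qquad \nu_n=\frac1n\sum_{i=0}^{n-1}f^i_*\nu.$$
For invariant $\mu$, one sets ${\rm h}_\mu(f)=\sup_\cB\lim_q\frac1q{\rm H}_\mu(\cB^q)$.

We use the following facts from \cite[Chapters 4, 6 and 8]{Wal82}. The entropy ${\rm H}_\nu(\cB)$ is at most $\log\#\cB$, is monotone and subadditive in $\cB$, and is concave in $\nu$. Every weak-$*$ accumulation point of $(\nu_n)$ is invariant. Every probability measure $\mu$ admits partitions of arbitrarily small diameter that are \emph{regular}, meaning that their atoms have $\mu$-null boundaries.

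\begin{Lemma}[Misiurewicz \cite{Mis76}]\label{Lem:entropy}
If $\nu_{n_k}\to\mu$ with $n_k\to\infty$, and $\cB$ is regular for $\mu$, then
$$\limsup_{k\to\infty}\frac1{n_k}{\rm H}_\nu(\cB^{n_k+1})\le{\rm h}_\mu(f).$$
\end{Lemma}

\begin{proof}
Let $0\le j<q\le n$. The intervals $[i,i+q)$ with $0\le i<n$ and $i\equiv j\pmod q$ cover all but at most $q$ of the integers $0,\dots,n$. Apply subadditivity, average over $j$, and then use concavity:
$${\rm H}_\nu(\cB^{n+1})-q\log\#\cB\le\frac1q\sum_{i=0}^{n-1}{\rm H}_{f^i_*\nu}(\cB^q)\le\frac nq{\rm H}_{\nu_n}(\cB^q).$$
Since $\mu$ is invariant, $\cB^q$ is regular, so ${\rm H}_{\nu_{n_k}}(\cB^q)\to{\rm H}_\mu(\cB^q)$. Divide by $n=n_k$, let $k\to\infty$, and then let $q\to\infty$.
\end{proof}

\section{The volume of Bowen balls}

In this section $\Lambda$ is any compact invariant set with a dominated splitting $E\oplus F$. Put $\psi(p)=-\log|\det Df|_{F(p)}|$ for $p\in\Lambda$, extend $\psi$ to a continuous function on $M$, and write $S_n\psi=\sum_{i=0}^{n-1}\psi\circ f^i$.

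\begin{Theorem}\label{Thm:volume}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all $n\ge1$ and all $p_0,\dots,p_n\in\Lambda$,
$$\Leb\Big(\bigcap_{i=0}^nf^{-i}B(p_i,\delta)\Big)\le\exp\Big(n\varepsilon+\sum_{i=0}^{n-1}\psi(p_i)\Big).$$
\end{Theorem}

The proof is in Sections~\ref{Sec:chords} and~\ref{Sec:volume}. Of the two consequences that come first, only Corollary~\ref{Cor:bowen} is needed for Theorem~\ref{Thm:formula}.

\subsection{Consequences of Theorem~\ref{Thm:volume}}

\begin{Corollary}\label{Cor:bowen}
For every $\varepsilon>0$ there is $\alpha>0$ such that
$$\Leb(B_{n+1}(x,\alpha))\le{\rm e}^{n\varepsilon+S_n\psi(x)}$$
whenever $n\ge1$ and $x,f(x),\dots,f^n(x)$ are within distance $\alpha$ of $\Lambda$.
\end{Corollary}

\begin{proof}
Take $\delta$ from Theorem~\ref{Thm:volume} for $\varepsilon/2$. Choose $\alpha\le\delta/2$ so that $\psi$ varies by at most $\varepsilon/2$ over distances at most $\alpha$. Apply the theorem to points $p_i\in\Lambda\cap B(f^i(x),\alpha)$.
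\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:conjecture}]
Here $\Lambda=M$. Fix $\varepsilon>0$, take $\alpha$ from Corollary~\ref{Cor:bowen}, and put $J_n={\rm e}^{-S_n\psi}=|\det Df^n|_F|$. If $x\in A=B_{n+1}(z,\alpha/2)$, then $A\subset B_{n+1}(x,\alpha)$, so $J_n(x)\Leb(A)\le{\rm e}^{n\varepsilon}$. Covering $M$ by such sets gives
\begin{equation}\label{e.growth}
\int J_n\ud\Leb\le{\rm e}^{n\varepsilon}r_{n+1}(\alpha/2).
\end{equation}

For a subadditive sequence of continuous functions $a_n$ over a continuous map of a compact metric space, $\lim\frac1n\max a_n$ is the supremum of $\lim\frac1n\int a_n\ud\mu$ over the ergodic measures \cite{Sch98}. Apply this to $\log\|Df^n|_E\|$ over $f$ and to $\log\|Df^{-n}|_F\|$ over $f^{-1}$. As there is no mixed behavior, for large $n$ and at every point, the singular values of $Df^n|_E$ are at most ${\rm e}^{n\varepsilon}$ and those of $Df^n|_F$ are at least ${\rm e}^{-n\varepsilon}$. The product of any $k$ of these $d$ numbers is then at most ${\rm e}^{dn\varepsilon}J_n$. The angle between $E$ and $F$ is bounded below, so
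\begin{equation}\label{e.wedge}
\|\wedge^kDf^n\|\le C_1{\rm e}^{dn\varepsilon}J_n
\end{equation}
on $M$, with $C_1$ independent of $n$.

The last step is classical. An eigenvalue $\sigma$ of $f_{*,k}$ is also an eigenvalue of $f^*$ on $H^k(M,\mathbb C)$. Represent an eigenvector by a smooth closed form $\omega$. Poincar\'e duality gives a smooth closed $(d-k)$-form $\eta$, twisted by the orientation bundle, with $\int\omega\wedge\eta=1$. Then $\sigma^n=\int g^*\omega\wedge\eta$ for every smooth map $g$ homotopic to $f^n$, and hence for $g=f^n$ by $C^1$ approximation. By \eqref{e.growth} and \eqref{e.wedge}, there is $C_2$ such that
$$|\sigma|^n\le C_2{\rm e}^{(d+1)n\varepsilon}r_{n+1}(\alpha/2)$$
for all large $n$. Thus $\log|\sigma|\le{\rm h}_{top}(f)+(d+1)\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\subsection{Cones and chords}\label{Sec:chords}

For $p\in\Lambda$, let $\pi^E_p$ and $\pi^F_p$ be the projections onto the first two summands of
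$$\RR^\ell=E(p)\oplus F(p)\oplus(T_pM)^\perp.$$
They are continuous in $p$. To avoid passing to an iterate of $f$, we sum along the orbit, as one does for an adapted norm. When $\pi^F_pv\ne0$, set
$$\theta(p,v)=\sum_{k=0}^\infty\frac{\|Df^k_p\pi^E_pv\|}{\|Df^k_p\pi^F_pv\|}.$$
By domination, the $k$-th term is at most $C\lambda^k\|\pi^E_pv\|/\|\pi^F_pv\|$. So $\theta$ is continuous on its domain, which is open in $\Lambda\times\RR^\ell$. It is unchanged when $v$ is rescaled. Define the cone
$$\cC(p)=\{v\in\RR^\ell:\ \pi^F_pv\ne0,\ \theta(p,v)\le1\}.$$
Applying $Df_p$ to a tangent vector deletes the initial term of the series, and that term is positive unless all terms vanish. Hence
\begin{equation}\label{e.strict}
\theta(f(p),Df_pv)<1\qquad\text{for all }v\in\cC(p)\cap T_pM.
\end{equation}

\begin{Lemma}\label{Lem:chord}
For every $\varepsilon>0$, the following holds for all small $\delta>0$. If $p,p'\in\Lambda$, $x,y\in B(p,\delta)\cap f^{-1}B(p',\delta)$ and $x-y\in\cC(p)$, then
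$$f(x)-f(y)\in\cC(p')\quad\text{and}\quad\|Df_p\pi^F_p(x-y)\|\le{\rm e}^\varepsilon\|\pi^F_{p'}(f(x)-f(y))\|.$$
\end{Lemma}

\begin{proof}
Otherwise there are counterexamples $p_j,p'_j,x_j,y_j$ with $\delta_j\to0$. Put
$$v_j=\frac{x_j-y_j}{\|x_j-y_j\|},\qquad w_j=\frac{f(x_j)-f(y_j)}{\|x_j-y_j\|}.$$
Pass to a subsequence with $p_j\to p$ and $v_j\to v$. Then $x_j,y_j\to p$ and $p'_j\to f(p)$. Since $M$ and $f$ are $C^1$, we have $v\in T_pM$ and $w_j\to Df_pv$. (Apply the mean value inequality to $\rho$ and $f\circ\rho$, where $\rho$ is a smooth retraction of a neighborhood of $M$ onto $M$.)

The initial term of $\theta(p_j,v_j)$ is at most $1$, so $\|\pi^E_pv\|\le\|\pi^F_pv\|$. As $v$ is a unit tangent vector, this forces $\pi^F_pv\ne0$. Hence $v\in\cC(p)$ by continuity of $\theta$.

Now $Df_{p_j}\pi^F_{p_j}v_j$ and $\pi^F_{p'_j}w_j$ tend to the same non-zero vector $Df_p\pi^F_pv$, and $\theta(p'_j,w_j)\to\theta(f(p),Df_pv)<1$ by \eqref{e.strict}. So both conclusions hold for large $j$, a contradiction.
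\end{proof}

\subsection{Estimation of the volume}\label{Sec:volume}

Recall that a $c$-Lipschitz map from a compact subset of one $u$-dimensional Euclidean space into another multiplies volume by at most $c^u$, because Lebesgue measure coincides with $u$-dimensional Hausdorff measure \cite[Chapter 2]{EG92}.

\begin{proof}[Proof of Theorem~\ref{Thm:volume}]
Let $u=\dim F$. If $u=0$, then $\psi=0$ on $\Lambda$ and it suffices that $\delta$-balls have volume at most $1$. So let $u\ge1$, and let $L$ bound the norms of all $\pi^E_p$ and $\pi^F_p$. Choose $\delta$ so small that
\begin{itemize}
\item Lemma~\ref{Lem:chord} holds with $\varepsilon/u$ in place of $\varepsilon$, and $2(2L\delta)^d\le1$;
\item for each $p\in\Lambda$, the orthogonal projection $\pi^E_p+\pi^F_p$ to $T_pM$ is injective on $B(p,\delta)$, with Jacobian at least $1/2$.
\end{itemize}
Let $A=\bigcap_{i=0}^nf^{-i}B(p_i,\delta)$. For $a\in E(p_0)$, consider the compact slice
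$$A_a=\{x\in A:\ \pi^E_{p_0}x=a\},$$
and let $V_i(a)$ be the $u$-dimensional volume of $\pi^F_{p_i}(f^i(A_a))\subset F(p_i)$.

If $x\ne y$ lie in $A_a$, then $\pi^E_{p_0}(x-y)=0$, and so $\pi^F_{p_0}(x-y)\ne0$ by injectivity. Thus $x-y\in\cC(p_0)$. By Lemma~\ref{Lem:chord} and induction, $f^i(x)-f^i(y)\in\cC(p_i)$ for $0\le i\le n$. The inequality of that lemma now says that, for $0\le i<n$, the map
$$\pi^F_{p_{i+1}}f^{i+1}(x)\longmapsto Df_{p_i}\pi^F_{p_i}f^i(x),\qquad x\in A_a,$$
is well defined and ${\rm e}^{\varepsilon/u}$-Lipschitz. Its domain has volume $V_{i+1}(a)$ and its image has volume ${\rm e}^{-\psi(p_i)}V_i(a)$. Therefore
$$V_i(a)\le{\rm e}^{\varepsilon+\psi(p_i)}V_{i+1}(a).$$
Also $V_n(a)\le(2L\delta)^u$, since $f^n(A_a)\subset B(p_n,\delta)$.

Finally, project $A$ orthogonally to $T_{p_0}M$ and apply Fubini's theorem. The addition map $E(p_0)\times F(p_0)\to T_{p_0}M$ has Jacobian at most $1$, and $A_a$ is empty for $a$ outside a cube of side $2L\delta$. Hence
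\[
\Leb(A)\le2\int_{E(p_0)}V_0(a)\ud a\le2(2L\delta)^d\exp\Big(n\varepsilon+\sum_{i=0}^{n-1}\psi(p_i)\Big).\qedhere
\]
\end{proof}

\section{An equilibrium state of $\psi$}

Now let $\Lambda=\bigcap_{n\ge0}f^n(U)$ be an attractor with a dominated splitting $E\oplus F$. The compact sets $f^n(\overline U)$ decrease to $\Lambda$, so
\begin{equation}\label{e.attract}
\sup_{x\in U}{\rm dist}(f^n(x),\Lambda)\to0\qquad\text{as }n\to\infty.
\end{equation}

\begin{Theorem}\label{Thm:es}
Let $m$ be a probability measure on $U$ with bounded density with respect to $\Leb$. Then every accumulation point $\mu$ of $m_n=\frac1n\sum_{i=0}^{n-1}f^i_*m$ is an invariant measure supported on $\Lambda$, and
$${\rm h}_\mu(f)+\int\psi\ud\mu\ge0.$$
\end{Theorem}

\begin{proof}
Let $m_{n_k}\to\mu$. Then $\mu$ is invariant, and it is supported on $\Lambda$ by \eqref{e.attract}.

Fix $\varepsilon>0$ and take $\alpha$ from Corollary~\ref{Cor:bowen}. Choose $N$ so that $f^i(U)$ lies within distance $\alpha$ of $\Lambda$ for all $i\ge N$, and put $\nu=f^N_*m$. Since $f^N$ is a diffeomorphism, $\nu\le K\Leb$ for some constant $K$. The measures $\nu_n$ and $m_n$ differ by at most $2N/n$ in total variation, so $\nu_{n_k}\to\mu$.

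Let $\cB$ be a partition of diameter less than $\alpha$ that is regular for $\mu$. Then $\cB^{n+1}(x)\subset B_{n+1}(x,\alpha)$, and Corollary~\ref{Cor:bowen} gives
$$\nu(\cB^{n+1}(x))\le K{\rm e}^{n\varepsilon+S_n\psi(x)}\qquad\text{for all }x\in f^N(U).$$
Take $-\frac1n\log$ of both sides and integrate with respect to $\nu$:
$$\frac1n{\rm H}_\nu(\cB^{n+1})\ge-\int\psi\ud\nu_n-\varepsilon-\frac{\log K}n.$$
Along $n=n_k$, Lemma~\ref{Lem:entropy} yields ${\rm h}_\mu(f)\ge-\int\psi\ud\mu-\varepsilon$. Since $\mu$ was fixed before $\varepsilon$, the theorem follows.
\end{proof}

\begin{Remark}
Only \eqref{e.attract} was used about $U$. If $\Lambda$ merely attracts a set of positive volume, Egorov's theorem gives a Borel set $U$ of positive volume satisfying \eqref{e.attract}. So the proof also covers this weaker notion of attractor, as does \cite{CYZ20}.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{Thm:formula}]
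Let $m$ be the normalized volume on $U$, and let $\mu$ be an accumulation point of $(m_n)$. By Theorem~\ref{Thm:es}, $\mu$ is invariant and supported on $\Lambda$, and ${\rm h}_\mu(f)\ge-\int\psi\ud\mu$. By Oseledets' theorem, $-\int\psi\ud\mu$ is the integral of the sum of the Lyapunov exponents along $F$. These exponents are non-negative and those along $E$ are non-positive, so that sum equals $\sum\lambda_+$ almost everywhere. Together with Ruelle's inequality, this gives
\[
\int\sum\lambda_+\ud\mu=-\int\psi\ud\mu\le{\rm h}_\mu(f)\le\int\sum\lambda_+\ud\mu.\qedhere
\]
\end{proof}

\end{document}
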